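\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{subsection}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\I{\mathbb I}
\def\p{\partial}
\def\ga{\gamma}
\def\ph{\varphi}
\def\rh{\rho}
\def\si{\sigma}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\sB{\mathscr B}
\def\Id{\operatorname{Id}}
\def\Diff{\operatorname{Diff}}
\def\Fl{\operatorname{Fl}}
\def\supp{\operatorname{supp}}
\def\CM{C^{[M]}}
\def\BM{\cB^{[M]}}
\def\DM{\cD^{[M]}}
\def\SLM{\cS^{[M]}_{[L]}}
\def\WM{W^{[M],p}}

\title[Ultradifferentiable diffeomorphism groups on $\R^n$]
{A short way through the exotic zoo\\ of diffeomorphism groups on $\R^n$}
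\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=(M_k)$ be a log-convex weight sequence of moderate growth.
Kriegl, Michor, and Rainer showed that the diffeomorphisms of $\R^n$ of global
Denjoy--Carleman, Sobolev--Denjoy--Carleman, Gelfand--Shilov, and compactly
supported Denjoy--Carleman type form $\CM$-regular Lie groups, each normal in
the larger ones. We give a short proof of this theorem in its full generality.
One argument covers the four classes, of Beurling and of Roumieu type,
quasianalytic or not. Inverses and flows are handled by two elementary
estimates in which no weight sequence occurs.
\end{abstract}

\maketitle

\section{Introduction}

In this article we reprove the main theorem of Kriegl, Michor, and Rainer
\cite{KMR15} on groups of ultradifferentiable diffeomorphisms of $\R^n$.

Let $M=(M_k)$ and $L=(L_k)$ be positive sequences with $M_0=1\le M_1$.
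As usual, $[M]$ stands for either $(M)$, the Beurling case, or $\{M\}$, the
Roumieu case. The symbol $\Box\rh$ means ``for all $\rh>0$'' in the former and
``for all sufficiently large $\rh$'' in the latter case.
We are concerned with the following classes $\cA$ of smooth mappings
$f:\R^n\to\R^n$. In each of them the stated estimate is required $\Box\rh$,
with a constant $C=C(f,\rh)$ independent of $i,k\in\N$ and $x\in\R^n$.
\begin{itemize}
\item Global Denjoy--Carleman classes $\BM$:
  \[ \|f^{(k)}(x)\|\le C\rh^k\,k!\,M_k. \]
\item Sobolev--Denjoy--Carleman classes $\WM$, where $W^{[M],\infty}=\BM$:
  \[ \|f^{(k)}\|_{L^p(\R^n)}\le C\rh^k\,k!\,M_k. \]
\item Gelfand--Shilov classes $\SLM$:
  \[ (1+|x|)^i\,\|f^{(k)}(x)\|\le C\rh^{i+k}\,i!\,k!\,L_iM_k. \]
\item The classes $\DM$ of compactly supported elements of $\BM$.
\end{itemize}
Their topologies are recalled in Section \ref{sec:test}. We put
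\[
  \Diff\cA:=\Big\{\Id+f : f\in\cA,\ \inf_{x\in\R^n}\det(\I_n+f'(x))>0\Big\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{KMR15}}]\label{thm:main}
Suppose that $M$ is log-convex and of moderate growth, that
$C^\omega\subseteq C^{(M)}$ in the Beurling case, and that all $L_k\ge1$.
For $1\le p<q\le\infty$, the terms of the chain
\[
  \Diff\DM\rightarrowtail\Diff\SLM\rightarrowtail\Diff\WM
  \rightarrowtail\Diff W^{[M],q}\rightarrowtail\Diff\BM
\]
are $\CM$-regular Lie groups, the arrows are injective $\CM$ homomorphisms,
and every term is a normal subgroup of all later ones.
\end{theorem}

The proof in \cite{KMR15} starts from the corresponding theorem for smooth
diffeomorphisms, due to Michor and Mumford \cite{MM13}. It characterizes the
$\CM$-plots in each class by means of compact regularity and a Baire argument,
and then estimates composites, inverses, and flows class by class. It invokes
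the ultradifferentiable implicit function and ODE theorems and a majorant lemma
\cite{Ya89,Ya91}, and it reduces inversion in the Beurling case to the Roumieu
case by a lemma of Komatsu. A simpler proof of the Lie group property, based on
exponential laws for test functions, was given in \cite{KMR16} for
non-quasianalytic classes of Roumieu type. Flows of vector fields that are only
integrable in time were studied in \cite{NR19}.

We need none of these results. The argument rests on three observations.

First, the weight sequence can be removed from the nonlinear estimates.
For a smooth mapping $f$ between Banach spaces consider
\[
  \ga_N(f)=\max\Big\{1,\ \max_{2\le k\le N}\ \sup_z
  \Big(\frac{\|f^{(k)}(z)\|}{k!}\Big)^{1/(k-1)}\Big\}.
\]
Passing to an inverse or to a flow increases $\ga_N$ at most by a factor that
depends on first derivatives only, and not on $N$. The Roumieu and the Beurling
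estimates say that $\ga_N$ is $O(M_N^{1/(N-1)})$ and $o(M_N^{1/(N-1)})$,
respectively. So both are preserved, for the same reason.

Second, decay at infinity has to be estimated just once, to show that
\[
  \cA\times\Diff\BM\to\cA,\qquad (f,G)\mapsto f\circ G,
\]
is $\CM$. After that, the identities
\[
  G^{-1}=\Id-(G-\Id)\circ G^{-1},\qquad
  \Fl^X_t=\Id+\int_0^tX(s)\circ\Fl^X_s\,ds
\]
carry inversion and evolution from $\Diff\BM$ to $\Diff\cA$.

Third, $\CM$-mappings are by definition tested on the linear inclusions of
Banach spaces spanned by bounded sets. So there is no need to characterize plots.

Several ingredients have a history. The number $\ga_N$ is a truncated and
unnormalized form of Smale's invariant $\ga$ \cite{Sm86}. Comparing derivatives
up to a fixed order with those of an analytic majorant is the method of Komatsu
and Yamanaka \cite{Ko79,Ko80,Ya89,Ya91}, to whom the local theorems on inverses
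and ODEs are due. The fixed point equation in Lemma \ref{lem:inverse} is the one
used in \cite{KMR15}, following \cite{Ya89}. Running maxima of roots serve in
\cite{RS16} to reduce Beurling to Roumieu classes. An inequality like
\eqref{eq:maj}, for weighted series, underlies P\"oschel's treatment of local
Roumieu classes \cite{Po16}. In the smooth category, composition of weighted
with bounded mappings is a basic tool of Walter \cite{Wa12}.

Apart from classical analysis, we only quote the framework in which the theorem
is formulated, namely the convenient setting of \cite{KM97} and \cite{KMRu}.
It is summarized in Section \ref{sec:prelim}. Section \ref{sec:est} contains the
estimates, and Section \ref{sec:test} the linear theory of the classes $\cA$.
Composition, inversion, and regularity occupy Sections \ref{sec:comp},
\ref{sec:inv}, and \ref{sec:reg}. Normality is proved in Section \ref{sec:end}.

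\medskip
\paragraph{\bf Notation}
Let $\N=\{0,1,\dots\}$. Multilinear mappings carry the operator norm, and
products of Banach spaces the maximum norm. Balls are open.
For a smooth mapping $f$ on an open subset of a Banach space, with values in a
Banach space, we write
\[
  |f|_k(z):=\frac{\|f^{(k)}(z)\|}{k!},
\]
so that $|f|_k$ is a nonnegative continuous function.
We put $h^\vee(u):=h(u,\cdot)$. The Fr\'echet space $C^\infty(\R^n,\R^n)$ is
denoted by $C^\infty$, and $F^*$ is the continuous dual of $F$.
The conditions that define our classes get weaker as $\rh$ grows, so the Roumieu
meaning of $\Box$ agrees with the customary ``there exists $\rh$''. Note that
finitely many statements preceded by $\Box\rh$ can be combined, and that
$\rh$ may be replaced in them by a fixed multiple.

\section{Preliminaries}\label{sec:prelim}

The hypotheses of Theorem \ref{thm:main} are in force throughout.

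\subsection{Weight sequences}
Dividing $M_k$ by $M_1^k$ changes neither the hypotheses nor the spaces. So we
assume $M_0=M_1=1$. Put $m_1:=1$ and $m_k:=M_k^{1/(k-1)}$ for $k\ge2$. Since
$\log M_k$ is convex and vanishes at $k=0,1$, the sequences $(M_k)$ and $(m_k)$
are nondecreasing, $M_jM_k\le M_{j+k}$, and
\begin{equation}\label{eq:m}
  m_N^{N-j}\le M_N/M_j\qquad(1\le j\le N).
\end{equation}
In the Beurling case the hypothesis $C^\omega\subseteq C^{(M)}$ means that
$m_k\to\infty$. Moderate growth means that, for some $H\ge1$,
\begin{equation}\label{eq:mg}
  (j+k)!\,M_{j+k}\le H^{j+k}\,j!\,M_j\;k!\,M_k\qquad(j,k\in\N).
\end{equation}

\subsection{Fa\`a di Bruno's formula}
Taking norms in this formula gives, for $k\ge1$,
\begin{equation}\label{eq:faa}
  |f\circ\ph|_k\le\sum_{j=1}^k(|f|_j\circ\ph)
  \sum_{\substack{k_1+\dots+k_j=k\\ k_i\ge1}}|\ph|_{k_1}\cdots|\ph|_{k_j}.
\end{equation}
For fixed $N\ge 1$ consider the polynomial
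$\langle f\rangle_z(r):=\sum_{k=1}^N|f|_k(z)\,r^k$ in $r\ge0$.
Multiplying \eqref{eq:faa} by $r^k$ and summing over $k\le N$, we get
\begin{equation}\label{eq:maj}
  \langle f\circ\ph\rangle_z(r)\le
  \langle f\rangle_{\ph(z)}\big(\langle\ph\rangle_z(r)\big).
\end{equation}

\subsection{The convenient setting}\label{ssec:conv}
Let $\sB(E)$ be the family of closed, bounded, absolutely convex subsets of a
locally convex space $E$. For $B\in\sB(E)$ let $E_B$ be the span of $B$, normed
with unit ball $B$. The space $E$ is \textbf{convenient} if all $E_B$ are
complete. A set $U\subseteq E$ is $c^\infty$-open if each $U_B:=U\cap E_B$ is
open in $E_B$.

Let $E,F$ be convenient and let $U\subseteq E$ be $c^\infty$-open. A mapping
$f:U\to F$ is $\CM$ if, for all $\ell\in F^*$ and $B\in\sB(E)$, the function
$g=\ell\circ f|_{U_B}$ is smooth and satisfies, for each compact
$K\subseteq U_B$,
\[
  \Box\rh:\quad\sup_{k\in\N,\,u\in K}\frac{|g|_k(u)}{\rh^kM_k}<\infty.
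\]
Such an $f$ is smooth in the sense of \cite{KM97}. Between Banach spaces this
notion of smoothness is the usual one, and the evaluation
$C^\infty\times\R^n\to\R^n$ is smooth. The space $\CM(U,F)$ is convenient for the
initial structure with respect to the mappings
$f\mapsto\ell\circ f|_{U_B}\in\CM(U_B,\R)$. We quote the following.

\begin{theorem*}[{\cite[Sections 4 and 5]{KMRu}}]
Composites of $\CM$-mappings are $\CM$. Moreover, the exponential law holds:
$f:U_1\times U_2\to F$ is $\CM$ if and only if $f^\vee$ is a $\CM$-mapping
$U_1\to\CM(U_2,F)$.
\end{theorem*}

The next facts are immediate from the definitions.
\begin{itemize}
\item[(a)] Bounded linear and multilinear mappings are $\CM$.
\item[(b)] A mapping is $\CM$ on $U$ if each $U_B$ is covered by balls of $E_B$
  on which it is $\CM$.
\item[(c)] Let $V$ be a ball in a Banach space and $\cH$ a set of mappings
  $V\to F$. Suppose that for each $\ell\in F^*$ all $\ell\circ h$ are smooth and
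  $\Box\rh$ the numbers $|\ell\circ h|_k(u)/(\rh^kM_k)$ are bounded for
  $h\in\cH$, $k\in\N$, $u\in V$. Then $\cH$ is a bounded subset of $\CM(V,F)$.
\item[(d)] If $B\subseteq\CM(\R,F)$ is bounded, then
  $\{c(t):c\in B,\ 0\le t\le1\}$ is bounded in $F$.
\end{itemize}
Smooth curves in $F$ can be integrated \cite[2.14]{KM97}, and by (d) the linear
mapping $\int_0^1:\CM(\R,F)\to F$ is bounded. By the exponential law the
evaluation $\CM(\R,F)\times\R\to F$ is $\CM$, and hence so is the rescaling
\begin{equation}\label{eq:rescale}
  \CM(\R,F)\times\R\to\CM(\R,F),\qquad
  (c,t)\mapsto c^{[t]},\quad c^{[t]}(s):=t\,c(ts).
\end{equation}

\section{Estimates for inverses, flows, and composites}\label{sec:est}

In this section mappings are smooth and act between open subsets of Banach
spaces. Let $\cF$ be a set of mappings, possibly a single one, and put
$a_k:=\sup\{|f|_k(z): f\in\cF,\ z\in\operatorname{dom}f\}$. We say that $\cF$ is
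\textbf{controlled} if
\[
  \Box\rh:\quad\sup_{k\ge1}\frac{a_k}{\rh^kM_k}<\infty.
\]
Nothing is required for $k=0$, so adding a bounded linear mapping does not affect
this property. Let $\ga_N(\cF)\in[1,\infty]$ be the least $\ga\ge1$ such that
$a_k\le\ga^{k-1}$ for $2\le k\le N$.

\begin{lemma}\label{lem:gamma}
The set $\cF$ is controlled if and only if $a_1$ and all $\ga_N(\cF)$ are finite
and, as $N\to\infty$,
\[
  \ga_N(\cF)=O(m_N)\quad\text{(Roumieu case)},\qquad
  \ga_N(\cF)=o(m_N)\quad\text{(Beurling case)}.
\]
\end{lemma}

\begin{proof}
Being controlled means that all $a_k$, $k\ge1$, are finite and that
$(a_k/M_k)^{1/(k-1)}=a_k^{1/(k-1)}/m_k$ is bounded, respectively tends to $0$.
Now $m_k\ge1$ is nondecreasing, and it tends to $\infty$ in the Beurling case.
So the condition is unchanged if $a_k^{1/(k-1)}$ is replaced by the running
maximum $\ga_k(\cF)$.
\end{proof}

\begin{lemma}[Inverses]\label{lem:inverse}
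Let $F$ be a diffeomorphism whose inverse $G$ satisfies $|G|_1\le A$, where
$A\ge1$. Then $\ga_N(G)\le12A^3\ga_N(F)$ for all $N$. In particular, $G$ is
controlled if $F$ is.
\end{lemma}

\begin{proof}
Assume $\ga:=\ga_N(F)<\infty$. Fix a point $w$, and put $z:=G(w)$, $T:=G'(w)$,
and $\psi:=\Id-T\circ F$. Then $G=T+\psi\circ G$, $\psi'(z)=0$, and
$|\psi|_k(z)\le A\ga^{k-1}$ for $2\le k\le N$. The polynomial $\langle G\rangle_w$
increases from $0$ to $\infty$. So it takes the value $s:=1/(3A\ga)$ at some
$r>0$. By \eqref{eq:maj},
\[
  s\le Ar+\langle\psi\rangle_z(s)\le Ar+\frac{A\ga s^2}{1-\ga s}\le Ar+\frac s2,
\]
that is, $r\ge s/(2A)$. Hence, for $2\le k\le N$,
\[
  |G|_k(w)\le s\,r^{-k}\le 2A\,(6A^2\ga)^{k-1}\le(12A^3\ga)^{k-1}.
\]
The last assertion follows from Lemma \ref{lem:gamma}.
\end{proof}

\begin{lemma}[Flows]\label{lem:flow}
Let $X_t(z)$ be a vector field, smooth in $(t,z)$, whose flow $\Phi_t$ with
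$\Phi_0=\Id$ exists for $0\le t\le1$. Suppose that $|X_t|_1\le A$ for these $t$,
and put $\cF:=\{X_t:0\le t\le1\}$. Then $|\Phi_1|_1\le e^{A+1}$ and
$\ga_N(\Phi_1)\le2e^{2A+2}\ga_N(\cF)$ for all $N$. In particular, $\Phi_1$ is
controlled if $\cF$ is.
\end{lemma}

\begin{proof}
The flow is smooth in $(t,z)$, by the classical theorem. Assume
$\ga:=\ga_N(\cF)<\infty$, which always holds for $N=1$, and put $s:=1/(2\ga)$.
At every point $y$,
\[
  \langle X_t\rangle_y(\si)\le A\si+\frac{\ga\si^2}{1-\ga\si}\le(A+1)\si
  \qquad(0\le\si\le s).
\]
Fix $z$. The function $r\mapsto\max_{0\le t\le1}\langle\Phi_t\rangle_z(r)$ is
continuous and increases from $0$ to $\infty$, so it takes the value $s$ at some
$r>0$. Put $\si(t):=\langle\Phi_t\rangle_z(r)\le s$. We differentiate
$\Phi_t=\Id+\int_0^tX_\tau\circ\Phi_\tau\,d\tau$ with respect to $z$ and use
\eqref{eq:maj} to get
\[
  \si(t)\le r+(A+1)\int_0^t\si(\tau)\,d\tau.
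\]
Gronwall's inequality yields $s\le e^{A+1}r$. Hence, for $1\le k\le N$,
\[
  |\Phi_1|_k(z)\le s\,r^{-k}\le e^{(A+1)k}(2\ga)^{k-1}.
\]
This gives both bounds, since $k\le2(k-1)$ for $k\ge2$. The last assertion
follows from Lemma \ref{lem:gamma}.
\end{proof}

\begin{lemma}[Composites]\label{lem:comp}
Let $\cF$ be controlled, with $|\ph|_1\le A$ for all $\ph\in\cF$, where $A\ge1$.
Then $\Box\rh$ there is $D\ge1$ such that, for all $\ph\in\cF$, all $N\ge1$, and
all smooth $f$ for which $f\circ\ph$ is defined,
\[
  \frac{|f\circ\ph|_N}{(4A\rh)^NM_N}\le
  \frac DN\sum_{j=1}^N\frac{|f|_j\circ\ph}{\rh^jM_j}.
\]
\end{lemma}

\begin{proof}
Write $\ga_N=\ga_N(\cF)$. As $|\ph|_k\le A\ga_N^{k-1}$ for $1\le k\le N$,
inequality \eqref{eq:faa} gives
\[
  |f\circ\ph|_N\le\sum_{j=1}^N\binom{N-1}{j-1}A^j\ga_N^{N-j}\;|f|_j\circ\ph.
\]
By Lemma \ref{lem:gamma}, $\Box\rh$ we have $\ga_N\le\rh m_N$ for all but
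finitely many $N$. So by \eqref{eq:m} there is $D\ge 1$ with
$\ga_N^{N-j}\le D\rh^{N-j}M_N/M_j$ whenever $1\le j\le N$. Finally,
$\binom{N-1}{j-1}A^j\le(4A)^N/N$.
\end{proof}

\section{Classes of test functions}\label{sec:test}

From now on $\cA$ is any one of $\BM$, $\WM$, $\SLM$, and $\DM$.

\subsection{A common description}
For a continuous function $a:\R^n\to[0,\infty)$ and $\rh>0$ define
$\nu_\rh(a)\in[0,\infty]$ by
\[
  \nu_\rh(a):=
  \begin{cases}
    \|a\|_{L^\infty} & \text{for }\cA=\BM,\ \DM,\\[2pt]
    \|a\|_{L^p} & \text{for }\cA=\WM,\\[2pt]
    \displaystyle\sup_{i\in\N,\,x\in\R^n}\frac{(1+|x|)^i\,a(x)}{\rh^i\,i!\,L_i}
      & \text{for }\cA=\SLM.
  \end{cases}
\]
Then $\nu_\rh$ is monotone and sublinear, and it does not increase with $\rh$.
By Fatou's lemma it is lower semicontinuous under pointwise convergence of
sequences. If $R\ge1$ and $G$ is a diffeomorphism of $\R^n$ with $|G(x)-x|\le R$
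and $\det G'(x)\ge1/R$ for all $x$, then
\begin{equation}\label{eq:subst}
  \nu_{2R\rh}(a\circ G)\le R\,\nu_\rh(a).
\end{equation}
For $L^p$ this is a change of variables, and for $\SLM$ it follows from
$1+|x|\le2R\,(1+|G(x)|)$. For $f\in C^\infty$ put
\[
  \|f\|_\rh:=\sup_{k\in\N}\frac{\nu_\rh(|f|_k)}{\rh^kM_k},\qquad
  \cA_\rh:=\{f\in C^\infty:\|f\|_\rh<\infty\}.
\]
If $\cA\ne\DM$, then $\cA$ is the projective (Beurling case) or the inductive
(Roumieu case) limit of the Banach spaces $\cA_\rh$. The space $\DM$ is the
inductive limit, over the compact sets $K\subseteq\R^n$, of the spaces formed in
the same way from $\{f\in\cA_\rh:\supp f\subseteq K\}$. These are the spaces of
\cite{KMR15}. Indeed, using partial derivatives of components in place of
$f^{(k)}$ changes $\nu_\rh(|f|_k)$ at most by a factor $n^{k+1}$.

\begin{proposition}\label{prop:incl}
For $1\le p<q\le\infty$ there are continuous inclusions
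\[
  \DM\subseteq\SLM\subseteq\WM\subseteq W^{[M],q}\subseteq\BM\subseteq C^\infty.
\]
\end{proposition}

\begin{proof}
The first holds since $(1+|x|)^i/(\rh^i\,i!\,L_i)\le e^{(1+|x|)/\rh}$, the second
since $(1+|x|)^{-n-1}\in L^p$, and the last is clear. For $f\in\WM$, Sobolev's
inequality and \eqref{eq:mg} give
\[
  \|f^{(k)}\|_{L^\infty}\le C\sum_{j=0}^{n+1}\|f^{(k+j)}\|_{L^p}
  \le C_\rh\,\|f\|_\rh\,(H\rh)^k\,k!\,M_k.
\]
So $\WM\subseteq\BM$ continuously for each $p$. The remaining inclusion follows
from $\|a\|_{L^q}\le\|a\|_{L^p}+\|a\|_{L^\infty}$.
\end{proof}

\begin{lemma}\label{lem:bounded}
A set $S\subseteq\cA$ is bounded if and only if $\Box\rh$ we have
$\sup_{f\in S}\|f\|_\rh<\infty$ and, for $\cA=\DM$, all $f\in S$ are supported in
one compact set. In that case the closed absolutely convex hull of $S$ in
$C^\infty$ is a bounded subset of $\cA$. The space $\cA$ is convenient.
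\end{lemma}

\begin{proof}
The condition is clearly sufficient, and it is necessary for the projective limits.
In the Roumieu case with $\cA\ne\DM$ we use the classical argument for
(LB)-spaces. The closed unit balls $B_j$ of $\cA_j$, $j=1,2,\dots$, increase. By
lower semicontinuity they are closed in $C^\infty$, hence in $\cA$. Suppose that
there is $f_j\in S\setminus jB_j$ for each $j$. The Hahn--Banach theorem provides
$\ell_j\in\cA^*$ with $|\ell_j|\le1$ on $B_j$ and $\ell_j(f_j)>j$. The seminorm
$\sup_j|\ell_j|$ is bounded on every $B_i$, so it is continuous, and it is
unbounded on $S$. Thus a bounded $S$ lies in some $jB_j$.
For $\cA=\DM$ use the continuous inclusions into $\BM$ and into the space $\cD$
of test functions, whose bounded sets have a common compact support.

By lower semicontinuity the condition passes to the hull in question. This hull
is closed and bounded in the Fr\'echet space $C^\infty$, so it spans a Banach
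space. Hence $\cA$ is convenient \cite[2.2, 2.14]{KM97}.
\end{proof}

The following criterion is our only way of producing $\CM$-mappings into $\cA$
from estimates. Its smoothness part is a standard argument, cf.\
\cite[4.1.19]{FK88}.

\begin{lemma}\label{lem:crit}
Let $V$ be a ball in a Banach space, and let $\cH$ be a set of smooth mappings
$h:V\times\R^n\to\R^n$ such that
\[
  \Box\rh:\quad\sup_{h\in\cH,\ u\in V,\ N\in\N}
  \frac{\nu_\rh\big(|h|_N(u,\cdot)\big)}{\rh^NM_N}<\infty.
\]
For $\cA=\DM$ assume also that all $h(u,\cdot)$ are supported in one compact set.
Then $\{h^\vee:h\in\cH\}$ is a bounded subset of $\CM(V,\cA)$.
In particular, $h^\vee\in\CM(V,\BM)$ if $h$ is bounded and controlled.
\end{lemma}

\begin{proof}
For $v=(v_1,\dots,v_k)$ put $h_k(u)v:=\p_u^kh(u,\cdot)(v_1,\dots,v_k)\in C^\infty$.
If all $\|v_i\|\le1$, then $j!\,|h_k(u)v|_j\le(j+k)!\,|h|_{j+k}(u,\cdot)$. So
\eqref{eq:mg} and the hypothesis give
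$\|h_k(u)v\|_{H\rh}\le C_\rh(H\rh)^k\,k!\,M_k$. Consequently, $\Box\si$ the set
\[
  \Sigma_\si:=\Big\{\frac{h_k(u)v}{\si^k\,k!\,M_k}:
  h\in\cH,\ u\in V,\ k\in\N,\ \|v_i\|\le1\Big\}
\]
is bounded in $\cA$. (In the Beurling case, to bound $\|\cdot\|_\tau$ on
$\Sigma_\si$ take $H\rh\le\min\{\si,\tau\}$.)

Fix such a $\si$, and let $B$ be the closed absolutely convex hull of
$\Sigma_\si$ in $C^\infty$. For $u,u+w\in V$ and $\|v_i\|\le1$, Taylor's formula
in $C^\infty$ shows that
\[
  h_k(u+w)v-h_k(u)v-h_{k+1}(u)(w,v)=\int_0^1(1-t)\,h_{k+2}(u+tw)(w,w,v)\,dt
\]
lies in $\|w\|^2\si^{k+2}(k+2)!\,M_{k+2}\,B$. Each $\ell\in\cA^*$ is bounded on
$B$, by Lemma \ref{lem:bounded}. So $\ell\circ h^\vee$ is smooth, with $k$th
derivative $\ell\circ h_k$. Since $\Box\si$ the set $\ell(\Sigma_\si)$ is bounded,
\ref{ssec:conv}(c) applies.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $V$ be a ball in a Banach space $E$. Let $\cT$ be a set of linear mappings
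$E\to\BM$ such that $\{Tu:T\in\cT,\ \|u\|\le1\}$ is bounded. Then the mappings
$e_T(u,x):=(Tu)(x)$ on $V\times\R^n$ are smooth and uniformly bounded, and they
form a controlled set.
\end{lemma}

\begin{proof}
They are smooth, because evaluation is. Let $b_k$ be the supremum of $|Tu|_k(x)$
over $T\in\cT$, $\|u\|\le1$, and $x\in\R^n$, and let $r:=\sup_{u\in V}\|u\|$.
As $e_T$ is linear in $u$, we have $|e_T|_0\le rb_0$ and
$|e_T|_k\le rb_k+b_{k-1}$ for $k\ge1$. Now use Lemma \ref{lem:bounded} and
$M_{k-1}\le M_k$.
\end{proof}

\section{Composition}\label{sec:comp}

\subsection{The manifolds $\Diff\cA$}\label{ssec:chart}
The function $f\mapsto\inf_x\det(\I_n+f'(x))$ is continuous for the seminorm
$\sup_x\|f'(x)\|$. So $\Diff\cA-\Id$ is open in $\cA$, and we use it as a global
chart. The inclusions in Theorem \ref{thm:main} are then $\CM$, by
Proposition \ref{prop:incl}. Every $G\in\Diff\cA$ is a proper local diffeomorphism
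of $\R^n$, hence a covering, hence a smooth diffeomorphism. The Jacobian
determinant of $G$ is bounded above and bounded away from $0$. The same therefore
holds for composites and inverses of such mappings.

Put $\cU:=\Diff\BM-\Id$, and let $B\in\sB(\BM)$. Each point of $\cU_B$ lies in a
ball $V\subseteq\cU_B$ on which the Jacobians have a common positive lower bound.
We call such balls \textbf{small}. For small $V$, Lemma \ref{lem:linear} shows
that
\[
  \ph:V\times\R^n\to\R^n,\qquad\ph(u,x):=x+u(x),
\]
is controlled, and that for some $R\ge1$
\begin{equation}\label{eq:small}
  |\ph(u,x)-x|\le R,\qquad|\ph|_1\le R,\qquad\det\p_x\ph\ge1/R.
\end{equation}

\begin{theorem}\label{thm:action}
The mapping $\cA\times\Diff\BM\to\cA$, $(f,G)\mapsto f\circ G$, is well defined
and $\CM$. Consequently, $\Diff\cA$ is closed under composition, and composition
is $\CM$.
\end{theorem}

\begin{proof}
Let $V$, $\ph$, and $R$ be as above. We apply $\nu_{4R\rh}$ to the inequality of
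Lemma \ref{lem:comp}, with $A=R$ and $u\in V$ fixed, and use \eqref{eq:subst}.
This shows that $\Box\rh$ there is $D\ge1$ with
\[
  \nu_{4R\rh}\big(|f\circ\ph|_N(u,\cdot)\big)\le DR\,\|f\|_\rh\,(4R\rh)^NM_N
  \qquad(f\in\cA,\ u\in V,\ N\in\N);
\]
the case $N=0$ is \eqref{eq:subst} itself. Moreover, the support of
$f\circ\ph(u,\cdot)$ lies within distance $R$ of $\supp f$. By Lemmas
\ref{lem:bounded} and \ref{lem:crit}, $f\mapsto(f\circ\ph)^\vee$ is a bounded
linear mapping $\cA\to\CM(V,\cA)$. By the exponential law,
$(f,u)\mapsto f\circ(\Id+u)$ is $\CM$ on $\cA\times V$. Every bounded subset of
$\cA\times\BM$ projects into some $B\in\sB(\BM)$, so \ref{ssec:conv}(b) gives the
first assertion. The second follows from
\[
  (\Id+f)\circ(\Id+g)=\Id+g+f\circ(\Id+g).\qedhere
\]
\end{proof}

\section{Inversion}\label{sec:inv}

\begin{theorem}\label{thm:inv}
The set $\Diff\cA$ is closed under inversion, and inversion is $\CM$.
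\end{theorem}

\begin{proof}
First let $\cA=\BM$, and let $V$ be a small ball. The mapping
$F(u,x):=(u,x+u(x))$ is a controlled bijection of $V\times\R^n$ onto itself. We have
\[
  F'(u,x)^{-1}(v,y)=\big(v,\,(\I_n+u'(x))^{-1}(y-v(x))\big),
\]
which is uniformly bounded by \eqref{eq:small} and Cramer's rule. So $F$ is a
smooth diffeomorphism, by the classical inverse function theorem, and $F^{-1}$ is
controlled, by Lemma \ref{lem:inverse}. Write $F^{-1}(u,y)=(u,y+h(u,y))$. Then $h$
is controlled, and $|h|\le R$ by \eqref{eq:small}. By Lemma \ref{lem:crit}, the
mapping $h^\vee:u\mapsto(\Id+u)^{-1}-\Id$ is $\CM$ from $V$ to $\BM$. By
\ref{ssec:conv}(b), inversion is a $\CM$-mapping of $\Diff\BM$ into itself.

For general $\cA$ and $\Id+f\in\Diff\cA\subseteq\Diff\BM$ we have
\[
  (\Id+f)^{-1}-\Id=-f\circ(\Id+f)^{-1}.
\]
By the first part and Theorem \ref{thm:action}, the right-hand side lies in $\cA$
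and is a $\CM$-mapping of $f$.
\end{proof}

\section{Regularity}\label{sec:reg}

We now know that $\Diff\cA$ is a $\CM$ Lie group. In the chart, right translation
by $G$ is affine, with linear part $f\mapsto f\circ G$. So
\textbf{$\CM$-regularity} amounts to the following: for each $X\in\CM(\R,\cA)$
there is a $\CM$-curve $g$ in $\Diff\cA$ with
\begin{equation}\label{eq:evol}
  g(0)=\Id,\qquad\p_tg(t)=X(t)\circ g(t),
\end{equation}
and $X\mapsto g(1)$ is $\CM$. The vector field $(t,x)\mapsto X(t)(x)$ is smooth
and, locally in $t$, bounded on $\R^n$. So its flow $\Fl^X_t$, with
$\Fl_0^X=\Id$, exists for all $t\in\R$. It is the only candidate for $g(t)$.

\begin{theorem}\label{thm:reg}
The mapping $(X,t)\mapsto\Fl^X_t$ is $\CM$ from $\CM(\R,\cA)\times\R$ to
$\Diff\cA$, and $g(t)=\Fl^X_t$ solves \eqref{eq:evol}. Thus $\Diff\cA$ is
$\CM$-regular.
\end{theorem}

\begin{proof}
First let $\cA=\BM$. Put $E:=\CM(\R,\BM)$, let $B\in\sB(E)$, and let $V$ be a ball
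in $E_B$. On $V\times\R^n$ consider the vector field
\[
  Z_t(u,x):=\big(0,\,u(t)(x)\big).
\]
It is smooth in $(t,u,x)$, being a composite of evaluations. By
\ref{ssec:conv}(d) and Lemma \ref{lem:linear}, applied to the mappings
$u\mapsto u(t)$, the set $\{Z_t:0\le t\le1\}$ is uniformly bounded and controlled.
The flow of $Z$ is $(u,x)\mapsto(u,\Fl^u_t(x))$. Hence $h(u,x):=\Fl^u_1(x)-x$ is
bounded and, by Lemma \ref{lem:flow}, controlled. By Lemma \ref{lem:crit},
$h^\vee:V\to\BM$ is $\CM$. Furthermore,
\[
  \det(\Fl^u_1)'(x)=\exp\int_0^1\big(\operatorname{div}u(t)\big)(\Fl^u_t(x))\,dt
\]
is bounded away from $0$. So $X\mapsto\Fl^X_1$ is a $\CM$-mapping $E\to\Diff\BM$,
by \ref{ssec:conv}(b). Since $\Fl^X_t=\Fl^{X^{[t]}}_1$, it follows from
\eqref{eq:rescale} that $(X,t)\mapsto\Fl^X_t$ is $\CM$ from $E\times\R$ to
$\Diff\BM$.

For general $\cA$ the inclusion $\CM(\R,\cA)\to E$ is bounded and linear. By the
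first part, Theorem \ref{thm:action}, and the exponential law,
\[
  Y_X(t):=X(t)\circ\Fl^X_t
\]
defines a $\CM$-mapping $X\mapsto Y_X$ of $\CM(\R,\cA)$ into itself. Point
evaluations are continuous on $\cA$, so the flow equation gives
\[
  \Fl^X_t-\Id=\int_0^tY_X(s)\,ds=\int_0^1Y_X^{[t]}(s)\,ds,
\]
with integrals taken in $\cA$. By \eqref{eq:rescale}, the last expression is $\CM$
in $(X,t)$ with values in $\cA$. The middle one shows that the derivative in $t$
is $Y_X(t)$, which is \eqref{eq:evol}.
\end{proof}

\section{End of proof of Theorem \ref{thm:main}}\label{sec:end}

After Subsection \ref{ssec:chart} and Theorems \ref{thm:action}, \ref{thm:inv},
and \ref{thm:reg}, only normality is left. It is enough to prove it in the largest
group, for which we use the mean value argument of \cite{KMR15}.
Let $G\in\Diff\BM$ and $\Id+f\in\Diff\cA$. Then $G\circ(\Id+f)=G+bf$, where $b$ is
the matrix valued function
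\[
  b:=\int_0^1G'\circ(\Id+tf)\,dt.
\]
By \eqref{eq:mg}, $G'$ is bounded and controlled. The set
$\{\Id+tf:0\le t\le1\}$ is controlled as well. So Lemma \ref{lem:comp} shows that
$\Box\rh$ there is $C$ with $|b|_j\le C\rh^jM_j$ for all $j\in\N$. By the Leibniz
rule and $M_jM_{k-j}\le M_k$,
\[
  \nu_\rh(|bf|_k)\le\sum_{j=0}^kC\rh^jM_j\,\nu_\rh(|f|_{k-j})
  \le C\,\|f\|_\rh\,(2\rh)^kM_k.
\]
As also $\supp(bf)\subseteq\supp f$, we have $bf\in\cA$. By Theorems
\ref{thm:inv} and \ref{thm:action},
\[
  G\circ(\Id+f)\circ G^{-1}=\Id+(bf)\circ G^{-1}
\]
belongs to $(\Id+\cA)\cap\Diff\BM=\Diff\cA$. This proves Theorem \ref{thm:main}.
\qed

\begin{thebibliography}{99}

\bibitem{FK88}
A.~Fr\"olicher and A.~Kriegl.
\newblock {\em Linear spaces and differentiation theory}.
\newblock Wiley, Chichester, 1988.

\bibitem{Ko79}
H.~Komatsu.
\newblock The implicit function theorem for ultradifferentiable mappings.
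\newblock {\em Proc. Japan Acad. Ser. A Math. Sci.}, 55:69--72, 1979.

\bibitem{Ko80}
H.~Komatsu.
\newblock Ultradifferentiability of solutions of ordinary differential equations.
\newblock {\em Proc. Japan Acad. Ser. A Math. Sci.}, 56:137--142, 1980.

\bibitem{KM97}
A.~Kriegl and P.~W. Michor.
\newblock {\em The convenient setting of global analysis}.
\newblock Mathematical Surveys and Monographs 53, Amer. Math. Soc., Providence, 1997.

\bibitem{KMR15}
A.~Kriegl, P.~W. Michor, and A.~Rainer.
\newblock An exotic zoo of diffeomorphism groups on $\R^n$.
\newblock {\em Ann. Global Anal. Geom.}, 47:179--222, 2015. arXiv:1404.7033.

\bibitem{KMRu}
A.~Kriegl, P.~W. Michor, and A.~Rainer.
\newblock The convenient setting for Denjoy--Carleman differentiable mappings of
Beurling and Roumieu type.
\newblock {\em Rev. Mat. Complut.}, 28:549--597, 2015. arXiv:1111.1819.

\bibitem{KMR16}
A.~Kriegl, P.~W. Michor, and A.~Rainer.
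\newblock The exponential law for spaces of test functions and diffeomorphism groups.
\newblock {\em Indag. Math.}, 27:225--265, 2016. arXiv:1411.0483.

\bibitem{MM13}
P.~W. Michor and D.~Mumford.
\newblock A zoo of diffeomorphism groups on $\R^n$.
\newblock {\em Ann. Global Anal. Geom.}, 44:529--540, 2013.

\bibitem{NR19}
D.~N. Nenning and A.~Rainer.
\newblock The Trouv\'e group for spaces of test functions.
\newblock {\em Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat.}, 113, 2019.
arXiv:1711.01196.

\bibitem{Po16}
J.~P\"oschel.
\newblock On ultradifferentiable functions.
\newblock arXiv:1605.07528, 2016.

\bibitem{RS16}
A.~Rainer and G.~Schindl.
\newblock Equivalence of stability properties for ultradifferentiable function classes.
\newblock {\em Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat.}, 110, 2016.
arXiv:1407.6673.

\bibitem{Sm86}
S.~Smale.
\newblock Newton's method estimates from data at one point.
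\newblock In {\em The merging of disciplines: new directions in pure, applied, and
computational mathematics}, pages 185--196. Springer, New York, 1986.

\bibitem{Wa12}
B.~Walter.
\newblock Weighted diffeomorphism groups of Banach spaces and weighted mapping groups.
\newblock {\em Dissertationes Math.}, 484, 2012. arXiv:1006.5580.

\bibitem{Ya89}
T.~Yamanaka.
\newblock Inverse map theorem in the ultra-$F$-differentiable class.
\newblock {\em Proc. Japan Acad. Ser. A Math. Sci.}, 65:199--202, 1989.

\bibitem{Ya91}
T.~Yamanaka.
\newblock On ODEs in the ultradifferentiable class.
\newblock {\em Nonlinear Anal.}, 17:599--611, 1991.

\end{thebibliography}

\end{document}
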